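\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}

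\begin{document}

\title{Integral Chow rings of $\oM_{1,n\leq 4}$ by duality over $\oM_{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short computation, by hand, of the integral Chow rings of $\oM_{1,3}$ and
$\oM_{1,4}$, recovering the presentations of Battistella and Di Lorenzo. Pushforward to
$\oM_{1,1}$ defines a pairing with values in $\ZZ[\la]/(24\la^2)$. This pairing detects
every class, torsion included, and the relations can be read off from its Gram matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When computing the integral Chow ring of a moduli stack, the hard step is usually to show
that no relation has been missed. Excision supplies generators, but it is only right exact,
and intersection numbers do not see torsion. For $\oM_{1,3}$ and $\oM_{1,4}$, Battistella
and Di Lorenzo \cite{BDL1} overcame this by following the Chow ring through a chain of
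weighted blow-ups and blow-downs. We show that it is enough to take intersection numbers
relative to $\oM_{1,1}$.

Let $\la$ be the Hodge class on $\oM_{1,n}$. For $B\subseteq[n]=\{1,\dots,n\}$ with
$|B|\geq2$, let $\tau_B$ be the class of the divisor $\Delta_B$ of curves having a rational
tail with markings $B$. Set
\[
d_{ab}=\sum_{B\ni a,b}\tau_B,\qquad e_{ab}=\la+d_{ab},\qquad
t_{jk}=e_{1j}+e_{1k}-e_{jk},\qquad \theta=t_{23}t_{24}+e_{12}t_{34}.
\]

\begin{mainthm}[Theorems \ref{thm:3} and \ref{thm:4}]\label{thm:A}
Over a field of characteristic $\neq2,3$, and for $n\leq4$, the ring $A^*(\oM_{1,n})$ is
the quotient of $\ZZ[\la,\{\tau_B\}]$ by the ideal generated by:
\begin{align}
&24\la^2, \tag{R1}\label{R1}\\
&\tau_B\tau_C, && B,C\text{ neither nested nor disjoint},\tag{R2}\label{R2}\\
&\tau_Be_{ab}, && a,b\in B\text{ distinct},\tag{R3}\label{R3}\\
&12\la^2t_{jk}, && 2\leq j<k\leq n,\tag{R4}\label{R4}\\
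&4\la\theta, && \text{if }n=4.\tag{R5}\label{R5}
\end{align}
\end{mainthm}

This is \cite[Theorem B]{BDL1}, with four cubic relations for $n=4$ in place of
thirty-three. Appendix \ref{app} matches the two lists. The proof also gives the additive
structure. Write $\Lambda=A^*(\oM_{1,1})=\ZZ[\la]/(24\la^2)$, and let
$\pi\colon\oM_{1,n}\to\oM_{1,1}$ forget all markings but the first.

\begin{mainthm}\label{thm:B}
For $n\leq4$, a class $x\in A^*(\oM_{1,n})$ is zero if and only if $\pi_*(xy)=0$ for every
class $y$. As $\Lambda$-modules,
\[
A^*(\oM_{1,3})\simeq\Lambda^{\oplus5}\oplus\Lambda/(12\la^2),\qquad
A^*(\oM_{1,4})\simeq\Lambda^{\oplus18}\oplus\bigl(\Lambda/(12\la^2)\bigr)^{\oplus6}
\oplus\Lambda/(4\la).
\]
\end{mainthm}

\subsection{Duality over $\oM_{1,1}$}
The argument has three ingredients. The first is the equation of a plane cubic, which shows
that $\la$ and the $\tau_B$ generate the Chow ring.

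The second is the pairing $\pi_*(xy)$. The quadratic relations \eqref{R1}--\eqref{R3} yield
a spanning set over $\Lambda$ whose Gram matrix is block diagonal, each block being $1$, $2$
or $6\la$ times an invertible matrix. The coefficients of any further relation must
therefore lie in the ideals
\begin{equation}\label{eq:ann}
\Ann_\Lambda(1)=0,\qquad\Ann_\Lambda(2)=(12\la^2),\qquad\Ann_\Lambda(6\la)=(4\la).
\end{equation}
This leaves \eqref{R4} and \eqref{R5} as the only candidates.

The third is that $2\la$ kills the class of every locus of banana curves. This shows that
both candidates are indeed relations.

\subsection{Relation to other work}
The case $n=1$ is in \cite{EG}, and the case $n=2$ in \cite{DLPV,Inc}. Bishop \cite{Bis}
treated $n=3$ using higher Chow groups. We know of three proofs for $n=4$. The one in
\cite{BDL1} crosses the walls between Smyth's compactifications and needs an elimination by
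computer. In \cite{BDL2}, which reaches $n=6$, the Chow ring of an Artin stack of Gorenstein
curves is found by patching; the classes of the loci of non-nodal curves are then computed,
and these loci excised. Newman \cite{New} works with the first higher Chow groups of
$\mathcal M_{1,n}$ and the connecting maps of the localisation sequence. The proof below
involves only stable curves and ordinary Chow groups. It neither uses nor recovers the
results of \cite{BDL1} on Smyth's spaces, such as the birational factorisation
\cite[Theorem A]{BDL1}.

Several of our tools are borrowed. Lemma \ref{lem:normal} and its proof are a special case
of the normal forms of Lekili and Polishchuk \cite{LP}. Relations \eqref{R2} and \eqref{R3}
are of the kind found in \cite{Kee,FM}, and appear in this notation in \cite{BDL2}. The
linear algebra is modelled on that of Tavakol \cite{Tav}, who determined the rational
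tautological ring of $M_{1,n}^{ct}$ by splitting into blocks the intersection pairing on one
smooth fibre of $\pi$. On such a fibre, $d_{1i}$, $-t_{jk}$ and $\theta$ become his $a_i$,
$b_{jk}$ and $b_{23}b_{24}-a_2b_{34}$; the last vanishes there by Getzler's relation
\cite{Get}. Integral formulae for the classes of banana loci are given in \cite{New}, and
these loci also serve in \cite{BDL2} to compute relations. Our contribution is the
observation that the pairing, taken over $A^*(\oM_{1,1})$, controls the torsion as well, and
so proves that the list of relations is complete.

\subsection{Conventions}
The base field has characteristic $\neq2,3$. Chow groups are those of \cite{EG}, with
integer coefficients. We use freely the standard description of the forgetful and gluing
maps \cite{Knu}. In particular, $\oM_{1,n}\to\oM_{1,n-1}$ is the universal curve, and it
pulls $\la$ back to $\la$ and $\tau_B$ to $\tau_B+\tau_{B\cup\{n\}}$.

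\begin{table}[hbt]
\caption{Notation.}
\begin{tabularx}{\textwidth}{@{}p{0.16\textwidth}X@{}}
\toprule
$a,b,c,h$ & distinct elements of $[n]$\\
$i,j,k$ & distinct elements of $\{2,\dots,n\}$\\
$d_i$, $e_i$ & abbreviations for $d_{1i}$, $e_{1i}$\\
$\Hcal$ & the Hodge line bundle\\
$\pi_{ab}$ & the map $\oM_{1,n}\to\oM_{1,2}$ remembering the markings $a,b$\\
$R_n$ & the quotient of $\ZZ[\la,\{\tau_B\}]$ by \eqref{R1}--\eqref{R3}\\
$P_n$ & the $\Lambda$-subalgebra of $R_n$ generated by the $d_{ab}$\\
$\int$ & pushforward along $\pi$ (\S\ref{sec:pairing})\\
$\Theta_A$, $\beta_A$ & a banana locus and its class (\S\ref{sec:banana})\\
\bottomrule
\end{tabularx}
\end{table}

\section{Rational tails, the relative pairing, and bananas}

Throughout, $n\leq4$. We find generators in \S\ref{sec:gen} and study the quadratic
relations in \S\ref{sec:quad}. In \S\ref{sec:pairing} we bound the remaining relations, and
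in \S\ref{sec:banana} we produce some.

\subsection{Generators}\label{sec:gen}
Let $\Ucal_n\subseteq\oM_{1,n}$ be the complement of the divisors $\Delta_B$. Its points are
smooth curves and cycles of rational curves, that is, the stable curves with trivial
dualising sheaf. Let $V_n\to\Ucal_n$ be the complement of the zero section in $\Hcal$. It
classifies such curves together with a generator $\omega$ of the dualising sheaf.

\begin{lemma}\label{lem:normal}
The stack $V_n$ is isomorphic to an open subscheme of $\Aaff^{n+1}$.
\end{lemma}

\begin{proof}
For $n=1$, the Weierstrass form
\begin{equation}\label{eq:W}
y^2=x^3+g_4x+g_6,
\end{equation}
with $\omega=dx/2y$, gives $V_1=\Aaff^2\smallsetminus\{0\}$.

For $n=3$, take a family $(C,p_1,p_2,p_3,\omega)$ over an affine base. The line bundle
$\OO(p_1+p_2+p_3)$ embeds it as a family of plane cubics. By the residue exact sequence,
this bundle has a basis of sections $1,x,y$ such that $x\omega$ and $y\omega$ have residues
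$(1,0,-1)$ and $(0,-1,1)$ at the markings, and $x,y$ are unique up to translation. The
markings are the points $[1:0]$, $[0:1]$, $[-1:1]$ of the line at infinity, so we can scale
the equation to have cubic part $xy(x+y)$. Translating $(x,y)$ by $(r,s)$ adds $s$ and $r$
to the coefficients of $x^2$ and $y^2$. Hence there is exactly one choice of $x,y$ for which
the equation reads
\begin{equation}\label{eq:cubic}
xy(x+y)+\gamma_1xy+\gamma_2x+\gamma_3y+\gamma_4=0.
\end{equation}
Conversely, every cubic \eqref{eq:cubic} meets the line at infinity transversely at those
three points. If it is at worst nodal, which is an open condition, it defines an object of
$\Ucal_3$. We fix $\omega$ by $\Res_{p_1}x\omega=1$. Since $y$, $x$, $x+y$ are regular at
$p_1$, $p_2$, $p_3$ respectively, the residue theorem forces the other residues to be as
above. The two constructions are mutually inverse, so $V_3$ is open in $\Aaff^4$.

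For $n=2,4$, note that $\Ucal_n$ is the complement of the markings in the universal curve
over $\Ucal_{n-1}$. So $V_n$ is open in the hypersurface \eqref{eq:W} or \eqref{eq:cubic},
where the coefficients are now coordinates too. Solving for $g_6$ or $\gamma_4$ identifies
this hypersurface with $\Aaff^{n+1}$.
\end{proof}

As $g_4$ and $g_6$ are sections of $\Hcal^{\otimes4}$ and $\Hcal^{\otimes6}$, excising the
origin from $[\Aaff^2/\mathbb G_{\rm m}]$ gives the familiar equality
$A^*(\oM_{1,1})=\ZZ[\la]/(24\la^2)$.

\begin{proposition}\label{prop:gen}
The ring $A^*(\oM_{1,n})$ is generated by $\la$ and the $\tau_B$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normal} we have $A^*(\Ucal_n)/(\la)=A^*(V_n)=\ZZ$, so $\la$ generates
$A^*(\Ucal_n)$. By excision, it remains to treat classes pushed forward from
\[\Delta_B\simeq\oM_{1,n-|B|+1}\times\oM_{0,|B|+1}.\]
The second factor is a point, $\PP^1$, or the blow-up of $\PP^2$ at four points. Hence, by
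induction on $n$, the ring $A^*(\Delta_B)$ is generated by $\la$, the rational tail divisors
of the first factor, and the boundary divisors of the second. Each of these divisors is the
restriction of some $\tau_C$. The projection formula concludes the proof.
\end{proof}

\subsection{Quadratic relations}\label{sec:quad}

\begin{lemma}
Relations \eqref{R1}--\eqref{R3} hold, so $R_n$ surjects onto $A^*(\oM_{1,n})$.
\end{lemma}

\begin{proof}
Relation \eqref{R1} is pulled back from $\oM_{1,1}$, and the two divisors in \eqref{R2} do
not meet. The divisor $\Delta_{12}\subset\oM_{1,2}$ is the universal section over
$\oM_{1,1}$, with conormal bundle $\Hcal$, so $\la+\tau_{12}$ restricts to zero on it. If
$a,b\in B$, then $\pi_{ab}$ maps $\Delta_B$ into $\Delta_{12}$. Since
$e_{ab}=\pi_{ab}^*(\la+\tau_{12})$, we obtain \eqref{R3}.
\end{proof}

We now compute in $R_n$. For $a,b\in B$ and any third index $c$ we have
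\begin{equation}\label{eq:taud}
\tau_Bd_{ab}=-\la\tau_B,\qquad
\tau_Bd_{ac}=\tau_Bd_{bc}=
\begin{cases}
-\la\tau_B&\text{if }c\in B,\\
\tau_B\sum_{C\supseteq B\cup\{c\}}\tau_C&\text{if }c\notin B,
\end{cases}
\end{equation}
by \eqref{R3} and \eqref{R2}. Summing over all $B\ni a,b$ gives
\begin{equation}\label{eq:dd}
d_{ab}^2=-\la d_{ab},\qquad d_{ab}d_{ac}=d_{ab}d_{bc}.
\end{equation}

\begin{lemma}\label{lem:stars}
The $\Lambda$-module $P_n$ is spanned by the monomials
$\prod_{B\in S}\prod_{b\in B,\,b>\min B}d_{\min B,\,b}$, one for each partition $S$ of $[n]$.
\end{lemma}

\begin{proof}
View a monomial in the $d_{ab}$ as a graph on $[n]$. The second identity of \eqref{eq:dd}
slides an edge along an adjacent one, so we can turn each connected component into a star
centred at its least vertex. The first identity then removes repeated edges.
\end{proof}

We shall also need the identities
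\begin{equation}\label{eq:t}
d_je_j=0,\qquad d_jt_{jk}=0,\qquad d_{jk}t_{jk}=2e_jd_{jk},\qquad
t_{jk}^2=3\la t_{jk}-2e_je_k.
\end{equation}
The first three are immediate from \eqref{eq:dd}. As $t_{jk}=\la+d_j+d_k-d_{jk}$, they give
$t_{jk}^2=\la t_{jk}-2e_jd_{jk}$ and
$e_jd_{jk}=e_j(e_k+d_j-t_{jk})=e_je_k-\la t_{jk}$, whence the fourth.

\subsection{The relative pairing}\label{sec:pairing}
The map $\pi$ is a composition of universal curves, hence representable and proper. It
induces a $\Lambda$-linear map $\int=\pi_*\colon A^*(\oM_{1,n})\to\Lambda$, which we also
apply to elements of $R_n$. We call $x$ and $y$ \emph{orthogonal} if $\int xy=0$. Two rules
determine all our integrals on $R_n$:
\begin{enumerate}
\item[(I1)] $\int$ vanishes on every $\Lambda$-linear combination of classes of degree
$<n-1$;
\item[(I2)] $\int d_2\cdots d_n=1$.
\end{enumerate}
The first holds because $\pi$ has relative dimension $n-1$. For the second, forget the last
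marking and use induction. The classes $d_2,\dots,d_{n-1}$ are pullbacks, and $d_n$ pushes
forward to $1$, because the section $\Delta_{1n}$ is its only component dominating
$\oM_{1,n-1}$.

\begin{definition}
A \emph{block of weight} $m\in\Lambda$ is a finite list of homogeneous elements of $R_n$
whose Gram matrix $(\int xy)_{x,y}$ is $m$ times a matrix invertible over $\Lambda$.
\end{definition}

\begin{lemma}\label{lem:criterion}
Suppose that $R_n$ is spanned over $\Lambda$ by a union $X$ of mutually orthogonal blocks.
Let $m_x$ be the weight of the block containing $x$, and put
$N=\sum_{x\in X}\Ann_\Lambda(m_x)\,x\subseteq R_n$.
\begin{enumerate}
\item Every element of $R_n$ orthogonal to $X$ lies in $N$.
\item If $N$ maps to zero in the Chow ring, then
$A^*(\oM_{1,n})=R_n/N\simeq\bigoplus_{x\in X}\Lambda/\Ann_\Lambda(m_x)$, and no non-zero
class in this ring is orthogonal to $X$.
\end{enumerate}
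\end{lemma}

\begin{proof}
Let $z=\sum u_xx$ with $u_x\in\Lambda$. If $z$ vanishes in the Chow ring, it is orthogonal
to $X$. If it is orthogonal to $X$, then pairing with each block and cancelling the
invertible matrix gives $m_xu_x=0$ for all $x$. This proves (1). Under the hypothesis of
(2), the last condition implies in turn that $z$ vanishes in the Chow ring, so all three
conditions are equivalent.
\end{proof}

\begin{example}\label{ex:X0}
Let $X_0$ be the list of products $\prod_{i\in A}d_i$ for $A\subseteq\{2,\dots,n\}$. By
$d_ie_i=0$, (I1) and (I2), the integral of $\prod_{i\in A}d_i\prod_{j\in A'}e_j$ is $1$ if
$A$ and $A'$ are complementary in $\{2,\dots,n\}$, and $0$ otherwise. The products of the
$e_j$ lie in the span of $X_0$, so $X_0$ is a block of weight $1$. For $n=2$ it spans $R_2$,
and Lemma \ref{lem:criterion} proves Theorems \ref{thm:A} and \ref{thm:B} in that case.
\end{example}

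\subsection{Banana curves}\label{sec:banana}
For $\emptyset\neq A\subsetneq[n]$, let $\Theta_A=\Theta_{A^c}\subset\oM_{1,n}$ be the locus
of curves obtained by gluing, at two pairs of points, two stable curves of genus zero
carrying the markings $A$ and $A^c$. It is closed and irreducible of codimension two. Let
$\beta_A$ be its class.

\begin{proposition}\label{prop:banana}
The following hold in $A^*(\oM_{1,n})$:
\begin{enumerate}
\item $2\la\beta_A=0$;
\item $\tau_B\beta_A=0$ if $B$ meets both $A$ and $A^c$; in particular $d_{ab}\beta_A=0$ if
$a\in A$ and $b\notin A$;
\item $12\la e_{ab}=\sum_{A:\,a\in A,\,b\notin A}\beta_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Gluing gives a finite, representable, birational map
\[\nu\colon\bigl[(\oM_{0,|A|+2}\times\oM_{0,|A^c|+2})/(\ZZ/2)\bigr]\longrightarrow\Theta_A,\]
where $\ZZ/2$ exchanges the two new nodes. On the product, $\Hcal$ is trivialised by the
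residue at the first node, taken along the branch on the side of $A$. Exchanging the nodes
changes the sign of this residue, so its square descends to the quotient. Thus
$2\nu^*\la=0$, and we push forward.

(2) The two new nodes are non-separating, so a rational tail lies within one of the two
halves.

(3) Let $n=2$, and write $\beta$ for the only banana class. The banana locus is the node of
the singular fibre of $\oM_{1,2}\to\oM_{1,1}$. It maps isomorphically onto the divisor
$4g_4^3+27g_6^2=0$, so $\int\beta=12\la$, while $\int\beta d_2=0$ by (2). The class
$12\la e_2$ has the same two integrals, so it equals $\beta$ by Example \ref{ex:X0}.

For larger $n$ we pull back along $\pi_{ab}$, adding one marking at a time. The universal
curve is flat with reduced fibres, and over a banana locus it has two components, one for
each half. So a banana class pulls back to the sum of the two banana classes obtained by
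placing the new marking on either side.
\end{proof}

\begin{corollary}\label{cor:R4}
Relation \eqref{R4} holds.
\end{corollary}

\begin{proof}
By (3), $12\la t_{jk}=2\sum_{A:\,j,k\in A,\,1\notin A}\beta_A$. Multiply by $\la$ and use (1).
\end{proof}

\section{The Chow ring of $\oM_{1,3}$}

\begin{theorem}\label{thm:3}
We have $A^*(\oM_{1,3})=R_3/(12\la^2t_{23})$, and Theorem \ref{thm:B} holds for $n=3$. The
rational Chow ring has Hilbert series $1+5q+5q^2+q^3$.
\end{theorem}

\begin{proof}
Put $\tau=\tau_{123}$. By Lemma \ref{lem:stars}, $P_3$ is spanned by
$X_0=\{1,d_2,d_3,d_2d_3\}$ and $d_{23}$, hence also by $X_0$ and $t_{23}$. The algebra $R_3$
is generated over $P_3$ by $\tau$. By \eqref{eq:taud} we have $P_3\tau=\Lambda\tau$ and
\[0=\tau_{12}\tau_{13}=(d_2-\tau)(d_3-\tau)=d_2d_3+2\la\tau+\tau^2.\]
So $R_3$ is spanned by the three lists $X_0$, $\{\tau\}$ and $\{t_{23}\}$. A product of
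elements from different lists lies in $\Lambda\tau+\Lambda t_{23}$, so the lists are
orthogonal by (I1). The last display gives $\int\tau^2=-1$, and \eqref{eq:t} gives
$\int t_{23}^2=-2$. Hence they are blocks of weights $1$, $1$, $2$.

By \eqref{eq:ann} we have $N=\Lambda\cdot12\la^2t_{23}$, which maps to zero by Corollary
\ref{cor:R4}. Lemma \ref{lem:criterion}(2) applies, and the Hilbert series is
$(1+q)(1+4q+q^2)$.
\end{proof}

\section{The Chow ring of $\oM_{1,4}$}

In this section $\{i,j,k\}=\{2,3,4\}$ and $\tau=\tau_{1234}$. We apply Lemma
\ref{lem:criterion} to the following six lists.
\begin{center}
\begin{tabular}{lcc}
\toprule
List & Number of elements & Weight\\
\midrule
$X_0=\{\prod_{i\in A}d_i: A\subseteq\{2,3,4\}\}$ & $8$ & $1$\\
$X_{jk}=\{t_{jk},\,d_it_{jk}\}$, for $jk=23,24,34$ & $2$ each & $2$\\
$X_\theta=\{\theta\}$ & $1$ & $6\la$\\
$X_\tau=\{\tau_B,\,\tau\tau_B:|B|\geq3\}$ & $10$ & $1$\\
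\bottomrule
\end{tabular}
\end{center}

\subsection{The blocks}

\begin{lemma}\label{lem:P4}
The lists $X_0$, $X_{jk}$, $X_\theta$ span $P_4$. They are mutually orthogonal blocks of the
stated weights.
\end{lemma}

\begin{proof}
Since $d_2t_{24}=0$, we have
\[\theta=(\la+d_3-d_{23})(\la+d_2+d_4-d_{24})+(\la+d_2)(\la+d_3+d_4-d_{34}).\]
Expanding and using $d_2d_{23}=d_2d_3$, we find
\begin{equation}\label{eq:theta}
\theta=d_{23}d_{24}+2\la^2+\sum_{i=2}^4\bigl(2\la d_i+d_jd_k-\la d_{jk}-d_id_{jk}\bigr).
\end{equation}
By \eqref{eq:dd}, this expression is symmetric in $2,3,4$.

The monomials of Lemma \ref{lem:stars} are those in $X_0$, the $d_{jk}$, the $d_id_{jk}$,
and $d_{23}d_{24}$. Modulo the span of $X_0$ we have $t_{jk}\equiv-d_{jk}$ and
$d_it_{jk}\equiv-d_id_{jk}$. So \eqref{eq:theta} gives
\begin{equation}\label{eq:lead}
\theta\equiv d_{23}d_{24}\quad\text{modulo the span of $X_0$ and the $X_{jk}$},
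\end{equation}
and the lists span $P_4$.

By \eqref{eq:t}, the span of $X_{jk}$ is stable under multiplication by $d_2,d_3,d_4$, so it
is orthogonal to $X_0$ by (I1). The products of an element of $X_{ij}$ with an element of
$X_{ik}$ vanish, except for $t_{ij}t_{ik}$, which has degree two. So these lists are
orthogonal too. The last identity of \eqref{eq:t} gives $\int d_it_{jk}^2=-2$, so the Gram
matrix of $X_{jk}$ is
\[2\begin{pmatrix}0&-1\\-1&\la\end{pmatrix}.\]

It remains to treat $\theta=t_{23}t_{24}+e_2t_{34}$. From \eqref{eq:t} and
$d_{23}t_{34}=d_{23}t_{24}$ we get
\[d_2\theta=0,\qquad d_{23}\theta=3e_2t_{24}d_{23}=3\la t_{24}d_{23}.\]
By symmetry and (I1), $d_i\theta=0$ and $\int d_{jk}\theta=\int\theta=0$. Hence $\theta$ is
orthogonal to $X_0$ and to every $X_{jk}$. Finally, \eqref{eq:lead}, \eqref{eq:t} and
\eqref{eq:dd} give
\begin{equation}\label{eq:six}
\int\theta^2=\int\theta d_{23}d_{24}=3\la\int t_{24}d_{24}d_{23}
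=6\la\int e_2d_{23}d_{24}=6\la\int d_2d_3d_4=6\la.
\end{equation}
\end{proof}

\begin{lemma}\label{lem:E}
Let $E$ be the span of $X_\tau$. Then $R_4=P_4+E$, and $X_\tau$ is a block of weight $1$
orthogonal to $P_4$.
\end{lemma}

\begin{proof}
Let $B=\{a,b,c\}$, and let $h$ be the fourth index. By \eqref{eq:taud}, each $d_{\bullet\bullet}$
acts on $\tau$ as $-\la$, while $d_{ab}\tau_B=-\la\tau_B$ and $d_{ah}\tau_B=\tau\tau_B$. Thus
$P_4E\subseteq E$, and $E$ is orthogonal to $P_4$ by (I1). We also obtain
$\tau^2\tau_B=\tau d_{ah}\tau_B=-\la\tau\tau_B$. Next, \eqref{R2} gives $\tau_B\tau_C=0$ for
every triple $C\neq B$, as well as
\begin{align}
0&=(d_2-\tau)(d_3-\tau)(d_4-\tau)=d_2d_3d_4-3\la^2\tau-3\la\tau^2-\tau^3,\label{eq:tau3}\\
0&=(d_{ab}-\tau-\tau_B)(d_{ac}-\tau-\tau_B)
=d_{ab}d_{ac}+2\la(\tau+\tau_B)+(\tau+\tau_B)^2.\label{eq:tauB2}
\end{align}
Indeed, each term of the first product involves three proper subsets which contain $1$ and
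cover $[4]$, and these cannot form a chain. The second product is
$(\tau_{ab}+\tau_{abh})(\tau_{ac}+\tau_{ach})$.

It follows that $P_4+E$ is stable under multiplication by $\tau$, using \eqref{eq:tau3}, and
then by $\tau_B$, using \eqref{eq:tauB2}. These elements generate $R_4$ over $P_4$, so
$R_4=P_4+E$.

Equation \eqref{eq:tau3} gives $\int\tau^3=1$. We have $\int\tau^2\tau_B=0$ by (I1), so
multiplying \eqref{eq:tauB2} by $\tau$ gives $\int\tau\tau_B^2=-1$. The Gram matrix of
$X_\tau$ is therefore
$\left(\begin{smallmatrix}0&G\\G&*\end{smallmatrix}\right)$ with
$G=\operatorname{diag}(1,-1,-1,-1,-1)$, and it is invertible.
\end{proof}

\subsection{The last relation}
The hypothesis of Lemma \ref{lem:criterion} is now verified. By \eqref{eq:ann}, the module
$N$ is spanned by
\[12\la^2t_{jk},\qquad12\la^2d_it_{jk},\qquad4\la\theta.\]

\begin{proposition}\label{prop:R5}
In $A^2(\oM_{1,4})$ we have $\beta_{234}=2\theta$. Consequently, relation \eqref{R5} holds.
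\end{proposition}

\begin{proof}
Write $\beta=\beta_{234}$, and let $x\neq\theta$ belong to one of our lists. If $x=1$, then
$\int\beta x=0$ by (I1). If $x$ has degree one, then $\int\beta x$ is an integer. Its product
with $2\la$ vanishes in $\Lambda$ by Proposition \ref{prop:banana}(1), so it is zero. If $x$
has higher degree, it is a multiple of $\tau$ or of some $d_i$, so $\beta x=0$ by Proposition
\ref{prop:banana}(2).

By Proposition \ref{prop:banana}(3) we have
$12\la e_2=\beta_2+\beta_{23}+\beta_{24}+\beta$, and $d_{23}d_{24}$ kills the first three
terms. Using \eqref{eq:lead} and \eqref{eq:six}, we get
\[\int\beta\theta=\int\beta d_{23}d_{24}=12\la\int e_2d_{23}d_{24}=12\la=2\int\theta^2.\]
So $\beta-2\theta$ is orthogonal to all six lists. By Lemma \ref{lem:criterion}(1), a lift of
it to the degree two part of $R_4$ lies in $N$. But $N$ is zero in degree two, so
$\beta=2\theta$. Hence $4\la\theta=2\la\beta=0$.
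\end{proof}

\begin{theorem}\label{thm:4}
We have
\[A^*(\oM_{1,4})=R_4/(12\la^2t_{23},\ 12\la^2t_{24},\ 12\la^2t_{34},\ 4\la\theta),\]
and Theorem \ref{thm:B} holds for $n=4$. The rational Chow ring has Hilbert series
$1+12q+23q^2+12q^3+q^4$.
\end{theorem}

\begin{proof}
The displayed ideal contains $N$, and it maps to zero by Corollary \ref{cor:R4} and
Proposition \ref{prop:R5}. So Lemma \ref{lem:criterion}(2) applies, and the ideal equals $N$.
In the Hilbert series, $\theta$ contributes $q^2$, and the other twenty-four generators
contribute $(1+q)(1+11q+11q^2+q^3)$.
\end{proof}

This completes the proof of Theorems \ref{thm:A} and \ref{thm:B}.

\appendix
\section{Comparison with the presentations of Battistella and Di Lorenzo}\label{app}

We check directly that our ideals are those printed in \cite[\S3.2 and \S4.3]{BDL1}, whose
numbering of relations we follow. Nothing above depends on this. The dictionary is
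$\de_I=\tau_{[n]\smallsetminus I}$. Put $\ell=\la+\de_\emptyset$, so that
$\ell e_{ab}=\la e_{ab}$ by \eqref{R3}.

For $n=3$, the ten quadrics of \cite{BDL1} span the same group as \eqref{R1}--\eqref{R3}.
Since $e_{ab}=\ell+\de_c$, the cubic $12\ell^2(\ell+\de_a+\de_b-\de_c)$ equals
$12\la^2(e_{bc}+e_{ac}-e_{ab})=12\la^2t_{23}$ in $R_3$.

For $n=4$, relation (105) is \eqref{R1}, and (1--30) are \eqref{R2}. Modulo the latter,
(31--60) and (94--104) span the same group as \eqref{R3}. We may therefore work in $R_4$.
There $u_a=\de_a\de_{ab}$ is independent of $b$, so
$\de_a\de_{ab}^2=\de_a\de_{ab}\de_{ac}=0$, which is (61--72). From
$\de_a^2=-\ell\de_a-u_a$ and $\de_{ab}^2=-\ell\de_{ab}-u_a-u_b$ we get
\[
\de_a^2\de_{ab}=-\ell u_a,\quad \de_a^3=\ell^2\de_a+2\ell u_a,\quad
\de_{ab}^3=\ell^2\de_{ab}+\ell(u_a+u_b),\quad \de_{ab}\de_{ch}^2=-\ell\de_{ab}\de_{ch}.
\]
Put $w=\de_{12}\de_{34}+\de_{13}\de_{24}+\de_{14}\de_{23}-\sum_au_a$. After these
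substitutions, (73--75), (76--87) and (88--93) become the $S_4$-orbits of
\begin{align*}
F_1&=12\ell^2(\de_{12}+\de_{34}-\de_{14}-\de_{23}),\\
F_2&=12\ell\bigl(\ell(2\de_1+\de_{14}-\de_{24}-\de_{34})+w\bigr),\\
F_3&=4\ell\Bigl(\ell^2+\ell\Bigl(\sum_a\de_a+\sum_{a<b}\de_{ab}-3\de_{14}-3\de_{23}\Bigr)+w\Bigr).
\end{align*}
Equation \eqref{eq:theta} was derived from \eqref{R2} and \eqref{R3} alone. It can be
rewritten as
\[
3\la t_{23}-\theta=\la^2+\la\Bigl(\sum_{a<b}d_{ab}-3d_{14}-3d_{23}\Bigr)
+\sum_{i=2}^4d_{1i}d_{jk}-\sum_{a<b<c}d_{ab}d_{ac}.
\]
The substitution $\la\mapsto\ell$, $\de_\emptyset\mapsto0$ fixes every $e_{ab}$, so it
preserves \eqref{R2} and \eqref{R3} and may be applied to this identity. It fixes the
left-hand side, and it sends $d_{ab}$ to $\de_{ch}+\de_c+\de_h$, the product $d_{ab}d_{ch}$ to
$\de_{ab}\de_{ch}$, and $d_{ab}d_{ac}$ to $u_h-\ell\de_h$. The right-hand side thus becomes
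the factor multiplying $4\ell$ in $F_3$. Using also $e_{ab}=\ell+\de_{ch}+\de_c+\de_h$ and
\eqref{R1}, we conclude that
\begin{align*}
F_1&=12\la^2(t_{23}-t_{34}),\\
F_3&=12\la^2t_{23}-4\la\theta,\\
3F_3-F_2&=12\ell^2(2e_{12}+2e_{13}-2e_{14}-3e_{23}+e_{24}+e_{34})
=12\la^2(e_{23}+e_{24}+e_{34}).
\end{align*}
Modulo \eqref{R1}, the orbit of the last element consists of the three relations \eqref{R4}
and their sum. So the ideal of \cite{BDL1} contains \eqref{R4} and \eqref{R5}. Conversely,
our ideal contains $F_1,F_2,F_3$, and it is $S_4$-invariant by Theorem \ref{thm:4}. The two
ideals coincide.

\end{document}
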